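# Sharp constants in the level set Crouzeix inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ and $\Theta$ be finite Blaschke products of degrees $m$ and $n$, and let $W(S_\Theta)$ be the numerical range of the compressed shift. Bickel and Gorkin conjectured that $\max_{W(S_\Theta)}|B|\ge 1/2$ when $m<n$. This now follows from the solution of Crouzeix's conjecture. We prove that the optimal constant is exactly $\cos^m(\pi/(n+1))$ whenever $n/m$ exceeds an absolute constant, and we determine the extremal pairs. For all $m\ge1$ and $n\ge4$ we determine the logarithm of the optimal constant up to a bounded factor, which tends to $2$ as $n\to\infty$. We also prove the conjecture that, for unicritical $\Theta$, the set $W(S_\Theta)$ contains a pseudohyperbolic disk of radius $\cos(\pi/(n+1))$.

## 1. Introduction

Throughout, $B$ and $\Theta$ are finite Blaschke products of degrees $m\ge1$ and $n\ge2$, and
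$$N=n+1,\qquad \delta=\pi/N .$$
Let $S_\Theta$ be the compression of multiplication by $z$ to $K_\Theta=H^2\ominus\Theta H^2$. Define
$$\mu(m,n)=\inf\Big\{\max_{z\in W(S_\Theta)}|B(z)| : \deg B=m,\ \deg\Theta=n\Big\}.$$
Since $W(S_{z^n})$ is the disk $|z|\le\cos\delta$ [HH], the pair $B=z^m$, $\Theta=z^n$ shows that
$$\mu(m,n)\le\cos^m\delta. \tag{1}$$

### Previous results

The *level set Crouzeix conjecture* of Bickel and Gorkin [BG] asserts that $\mu(m,n)\ge1/2$ for $m<n$. They proved the inequality for several classes of pairs. These include $m=2$ with $n\ge6$, unicritical $B$, and unicritical $\Theta$ of degree at most $4$. (*Unicritical* means a power of a disk automorphism.)

In 2026, Jin [J] and Lorist and Schwenninger [LS] proved Crouzeix's conjecture $\|f(A)\|\le2\max_{W(A)}|f|$. Since $\|B(S_\Theta)\|=1$ for $m<n$ [GR], this gives
$$\mu(m,n)\ge 1/2\qquad(m<n). \tag{2}$$
To my knowledge, (2) is the best general bound previously known.

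Bickel and Gorkin also asked whether, for unicritical $\Theta$, the set $W(S_\Theta)$ contains a pseudohyperbolic disk of radius $2^{-1/(n-1)}$ [BG, Question 1]. Bickel, Corbett, Glenning, Guan and Vollmayr-Lee conjectured the stronger statement with radius $\cos\delta$ [BCGGV, §2.2]. This is proved in [BG] for $n\le4$ and in [BCGGV] for $n=5$.

### New results

**Theorem A (the optimal constant).** There is an absolute constant $C_0$ such that, whenever $n\ge C_0m$,
$$\max_{W(S_\Theta)}|B|\ \ge\ \cos^m\frac{\pi}{n+1}. \tag{3}$$
Equality holds if and only if $B$ and $\Theta$ are unimodular multiples of $z^m$ and $z^n$.

**Theorem B (explicit bounds).**

(i) If $m<n$, then
$$\mu(m,n)\ge\frac{\cos((m+1)\delta/2)}{\cos((m-1)\delta/2)}.$$

(ii) If $n\ge4$, then for every $m\ge1$,
$$\mu(m,n)\ge\exp\Big(-m\,\frac{\delta\tan\delta}{\cos2\delta}\Big).$$

**Theorem C (the unicritical conjecture).** If $\Theta$ is unicritical, then $W(S_\Theta)$ contains a closed pseudohyperbolic disk of radius $\cos\delta$, and this radius is best possible. Inequality (3) holds for all $m\ge 1$ and $n\ge2$ if either $\Theta$ or $B$ is unicritical.

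Theorem B has the following consequences.

* By (i) and (1), $\mu(1,n)=\cos\delta$ for every $n\ge2$.

* The bound in (i) equals $\sin((n-m)\delta/2)/\sin((n-m+2)\delta/2)$, which exceeds $(n-m)/(n-m+2)$. So it strictly improves (2) whenever $m\le n-2$.

* For $N\ge13$ we have $\cos\delta\cos2\delta\ge1-5\delta^2/2\ge1-2/N$. Hence (ii) gives
$$\mu(m,n)\ge e^{-\pi^2/(n+1)}\qquad(m<n,\ n\ge12).$$
Thus $1/2$ can be replaced by a constant tending to $1$. This bound exceeds $1/2$ for $n\ge14$. For $n=13$, (ii) directly gives $\mu(12,13)>e^{-0.683}>1/2$.

* By (ii) and (1), uniformly in $m\ge1$ and $n\ge4$,
$$\frac{\pi^2}{2}\,\frac m{N^2}\ \le\ -\log\mu(m,n)\ \le\ \big(\pi^2+O(N^{-2})\big)\frac m{N^2}.$$
So the largest $m$ with $\mu(m,n)\ge1/2$ has order $n^2$. Crouzeix's inequality gives no uniform bound for $m\ge n$, since $B(S_\Theta)$ can then vanish.

By (1), the constant $1/2$ is optimal for $(m,n)=(1,2)$ and $(2,3)$. The only other pairs for which we do not improve (2) are $m=n-1$ with $4\le n\le12$. The constant $C_0$ is effective, but we do not compute it. We expect (3) to hold for all $m$ and $n$, and leave this open. None of our proofs uses Crouzeix's inequality.

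## 2. Inscribed polygons and Theorem B(i)

An *inscribed $N$-gon* is the convex hull of $N$ distinct points of the unit circle $\mathbb T$. We use the Poncelet property, due to Gau and Wu [GW] and Mirman [M], and recall its short proof.

**Lemma 1.** The set $W(S_\Theta)$ is a compact convex subset of the open unit disk $\mathbb D$. For each $\lambda\in\mathbb T$, the solutions of $z\Theta(z)=\lambda$ are the vertices of an inscribed $N$-gon. This polygon contains $W(S_\Theta)$, and each of its sides meets $W(S_\Theta)$.

*Proof.* Convexity is the Toeplitz–Hausdorff theorem. For a unit vector $f$ we have $|\langle zf,f\rangle|<1$, because $zf$ is not a multiple of $f$.

Since $K_{z\Theta}=K_\Theta\oplus\mathbb C\Theta=zK_\Theta\oplus\mathbb C$, the map $U(f+c\Theta)=zf+c\lambda$ is unitary on $K_{z\Theta}$, and it compresses to $S_\Theta$. Each of the $N$ distinct solutions $v\in\mathbb T$ of $v\Theta(v)=\lambda$ is an eigenvalue of $U$, with eigenvector
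$$\frac{z\Theta-\lambda}{z-v}=\Theta+v\,\frac{\Theta-\Theta(v)}{z-v}.$$
So $W(U)$ is the polygon, and it contains $W(S_\Theta)$. The span of the eigenvectors for two adjacent vertices contains a unit vector of the hyperplane $K_\Theta$. This gives a point of $W(S_\Theta)$ on the corresponding side. ∎

The vertices of an inscribed $N$-gon cut $\mathbb R/2\pi\mathbb Z$ into consecutive intervals $I_j=[\psi_j-\alpha_j,\psi_j+\alpha_j]$, indexed modulo $N$. Side $j$ is the chord joining the points $e^{i(\psi_j\pm\alpha_j)}$. Put
$$\beta_j=\frac12\int_{I_j}|B'(e^{i\theta})|\,d\theta .$$
Then
$$\sum_j\alpha_j=N\delta,\qquad\sum_j\beta_j=Nm\delta. \tag{4}$$

**Lemma 2.** Suppose side $j$ contains a point $z$ with $|B(z)|\le\rho<1$, and let $\tau=(1-\rho)/(1+\rho)$. Then
$$\beta_j\ge2\arctan\big(\tau\cot(\alpha_j/2)\big).$$

*Proof.* We may assume $\beta_j<\pi$. Then $B$ maps the arc $\Gamma=\{e^{i\theta}:\theta\in I_j\}$ onto an arc of length $2\beta_j$. Let $\omega$ denote harmonic measure in $\mathbb D$. The maximum principle gives Löwner's inequality
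$$\omega(z,\Gamma)\le\omega(B(z),B(\Gamma)).$$
Since $z$ lies on the chord, the left side equals $1-\alpha_j/\pi$. The right side is at most the harmonic measure at $\rho$ of the arc $|\theta|\le\beta_j$, which is $\frac2\pi\arctan(\tau^{-1}\tan(\beta_j/2))$. Hence $\tau\cot(\alpha_j/2)\le\tan(\beta_j/2)$. ∎

**Proof of Theorem B(i).** Take $\rho=\max_{W(S_\Theta)}|B|$ and a polygon from Lemma 1. The function $\alpha\mapsto2\arctan(\tau\cot(\alpha/2))$ has derivative
$$-\frac{\tau}{\sin^2(\alpha/2)+\tau^2\cos^2(\alpha/2)}.$$
Since $0<\tau\le1$, the function is convex on $(0,\pi)$. Lemma 2, (4) and Jensen's inequality give $m\delta\ge2\arctan(\tau\cot(\delta/2))$. That is, $\tau\le\tan(\delta/2)\tan(m\delta/2)$. Substituting in $\rho=(1-\tau)/(1+\tau)$ proves the claim. ∎

## 3. Proof of Theorem B(ii)

We use the length–area method. Take a polygon from Lemma 1 and a point $z_j\in W(S_\Theta)$ on each side $j$. By convexity, the segments $[z_{j-1},z_j]$ lie in $W(S_\Theta)$.

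Put $\sigma_j=\alpha_{j-1}+\alpha_j\in(0,\pi)$. If $\sigma_j<\pi/2$, then the arguments of $z_{j-1}$ and $z_j$ lie inside $I_{j-1}$ and $I_j$. The segment $[z_{j-1},z_j]$ is then a polar graph $r=e^{-y(\theta)}$ over the interval $J_j$ between these arguments. The intervals $J_j$ have disjoint interiors modulo $2\pi$.

**Lemma 3.** If $\sigma_j<\pi/2$, then
$$\int_{J_j}\frac{d\theta}{y(\theta)}\ge2\cos\sigma_j\cot(\sigma_j/2).$$

*Proof.* Write $\alpha=\alpha_{j-1}$, $\alpha'=\alpha_j$ and $\sigma=\alpha+\alpha'$. Rotate the common vertex to $1$, so that
$$z_{j-1}=1-p+pe^{-2i\alpha},\qquad z_j=1-q+qe^{2i\alpha'},\qquad 0<p,q<1.$$
Set
$$\xi=1-\operatorname{Re}z_{j-1}=2p\sin^2\alpha,\qquad \xi'=1-\operatorname{Re}z_j=2q\sin^2\alpha',$$
$$D_1=p\sin2\alpha+q\sin2\alpha'=\xi\cot\alpha+\xi'\cot\alpha'.$$
We have $pq(\sin2\alpha+\sin2\alpha')\le D_1$ and $\sin 2\sigma\le\sin2\alpha+\sin2\alpha'$. Therefore
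$$D:=\operatorname{Im}(\overline{z_{j-1}}z_j)=D_1-pq(\sin2\alpha+\sin2\alpha'-\sin2\sigma)\ge\frac{D_1\sin2\sigma}{\sin2\alpha+\sin2\alpha'}=\frac{D_1\cos\sigma}{\cos(\alpha-\alpha')}.$$

Along $\zeta=(1-s)z_{j-1}+sz_j$ we have $d\theta=D\,ds/|\zeta|^2$, and
$$|\zeta|^2y\le\tfrac12(1-|\zeta|^2)\le1-\operatorname{Re}\zeta=(1-s)\xi+s\xi'.$$
Hence
$$\int_{J_j}\frac{d\theta}y\ge D\int_0^1\frac{ds}{(1-s)\xi+s\xi'}\ge\frac{4D}{(\sqrt\xi+\sqrt{\xi'})^2}\ge\frac{4D}{D_1(\tan\alpha+\tan\alpha')}.$$
For the second inequality, substitute $u^2=(1-s)\xi+s\xi'$ and use the convexity of $1/u$. The third is Cauchy–Schwarz. By the bound on $D$, the last expression is at least
$$4\cot\sigma\,\frac{\cos\alpha\cos\alpha'}{\cos(\alpha-\alpha')}=2\cot\sigma\Big(1+\frac{\cos\sigma}{\cos(\alpha-\alpha')}\Big)\ge2\cot\sigma\,(1+\cos\sigma).$$
This equals $2\cos\sigma\cot(\sigma/2)$. ∎

The function $2\cos\sigma\cot(\sigma/2)=2\cot(\sigma/2)-2\sin\sigma$ is convex on $(0,\pi)$ and nonpositive for $\sigma\ge\pi/2$. The mean of all the $\sigma_j$ is $2\delta$. So, with $J$ the union of the intervals $J_j$, Jensen's inequality gives
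$$\int_J\frac{d\theta}{y(\theta)}\ge2N\cos2\delta\cot\delta, \tag{5}$$
and the right side is positive for $N\ge5$.

Now let $\Lambda>0$ satisfy $\max_{W(S_\Theta)}|B|<e^{-\Lambda}$. On $\mathbb D$, let $u=|B'/B|$ where $|B|>e^{-\Lambda}$, and let $u=0$ elsewhere. Since $B$ is $m$-to-one, $\int_{\mathbb D}u^2\,dA=2\pi m\Lambda$.

For $\theta\in J$, the function $\log|B(re^{i\theta})|$ passes from below $-\Lambda$ to $0$ as $r$ runs from $e^{-y(\theta)}$ to $1$. Thus
$$\Lambda^2\le\Big(\int_{e^{-y(\theta)}}^1u(re^{i\theta})\,dr\Big)^2\le y(\theta)\int_0^1u(re^{i\theta})^2\,r\,dr .$$
Divide by $y(\theta)$, integrate over $J$ and use (5). This gives $\Lambda\le m\delta\tan\delta/\cos2\delta$, as required. ∎

## 4. Proof of Theorem A

Theorem A follows from a rigidity statement about a single polygon.

**Proposition 4.** There is an absolute constant $\kappa_0>0$ with the following property. Suppose $m/N\le\kappa_0$, and each side $j$ of an inscribed $N$-gon contains a point $z_j$ with $|B(z_j)|\le\cos^m\delta$. Then the polygon is regular and $B$ is a unimodular multiple of $z^m$.

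**Deduction of Theorem A.** Take $C_0=1/\kappa_0$, and suppose $\max_{W(S_\Theta)}|B|\le\cos^m\delta$. By the proposition, $B$ is a unimodular multiple of $z^m$ and every polygon in Lemma 1 is regular.

Normalize $\Theta=P/Q$, with $P$ monic of degree $n$ and $\deg Q\le n$. Regularity means that $zP-\lambda Q-z^N$ is a constant for each $\lambda\in\mathbb T$. Adding the cases $\lambda=\pm1$ gives $P=z^n$. For this pair the maximum equals $\cos^m\delta$. So (3) is an equality for this pair and is strict for all others. ∎

The rest of this section proves Proposition 4.

### Notation and plan

Put $\kappa=m/N$, so that $\delta\le m\delta=\pi\kappa$. The positive constants $c$ and $C$, and those implied by $\lesssim$ and $O(\cdot)$, are absolute. We assume throughout that $\kappa$ is smaller than a suitable absolute constant.

Let $\Psi(x)=x^2/(1+|x|)$. This function is even, convex and comparable to $\min(|x|,x^2)$. For $\lambda\ge0$ it satisfies
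$$|x|-1\le\Psi(x)\le|x|,\qquad\Psi(\lambda x)\le\max(\lambda,\lambda^2)\Psi(x),\qquad \Psi(x+x')\le2\Psi(x)+2\Psi(x').$$

Sums over $w$ run over the zeros of $B$, with multiplicity. Define
$$f(\theta)=\frac{|B'(e^{i\theta})|}m-1=\frac1m\sum_w\sum_{k\ge1}\big(\bar w^ke^{ik\theta}+w^ke^{-ik\theta}\big),$$
$$a_j=\frac{\alpha_j}\delta,\qquad b_j=\frac{\beta_j}{m\delta},\qquad e_j=\Psi(a_j-1)+\Psi(b_j-1).$$
Then $\sum a_j=\sum b_j=N$ by (4). The function $f$ has mean zero, and its mean over $I_j$ is $b_j/a_j-1$.

We measure the deviation from the extremal configuration by
$$E=\sum_je_j,\qquad F=\frac1{2\delta}\int_0^{2\pi}\Psi(f)\,d\theta .$$
We will prove
$$F\lesssim E+\sqrt\kappa\,F\qquad\text{and}\qquad E\lesssim\sqrt\kappa\,F. \tag{6}$$
For small $\kappa$ these force $E=F=0$. Then every $\alpha_j$ equals $\delta$, and (7) below shows that every zero of $B$ is $0$.

### Step 1. Zeros near the circle

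Put $M=4m$. We claim that
$$Z:=\sum_w|w|^M\le8\kappa F. \tag{7}$$

Write $\langle\cdot\rangle$ for the mean over $\theta\in[0,2\pi]$. Let $g=B/z^m=\sum_{k\ge-m}g_kz^k$. On $\mathbb T$ we have $|g|=1$ and $zg'=mfg$. Hence $\sum|g_k|^2=1$ and $\sum k|g_k|^2=0$.

For $y>0$, Jensen's formula and the inequality $\log x\le(x^2-1)/2$ give
$$\sum_w(y+\log|w|)_+=\big\langle\log|g(e^{-y+i\theta})|\big\rangle\le\frac12\sum_k|g_k|^2\big(e^{-2ky}-1+2ky\big).$$
All terms are nonnegative. Multiply by $M^2e^{-My}$ and integrate over $y>0$ to obtain
$$Z\le\sum_{k\ge-m}\frac{k^2|g_k|^2}{2m+k}=\langle zg'\,\overline G\rangle\le m\langle|f|\,|G|\rangle,\qquad\text{where } G=\sum_{k\ge-m}\frac{k\,g_k}{2m+k}z^k .$$

Let $\nu$ be the probability measure on $\mathbb T$ obtained by averaging the Poisson kernels $P_r$ against $mr^{m-1}dr$ on $(0,1)$. Its Fourier coefficients are $m/(m+|l|)$. Comparing coefficients shows that
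$$z^mG=\nu*(fB)=B-2\,\nu*B\quad\text{on }\mathbb T.$$
Thus $|G|\le\min(3,\nu*|f|)$.

For $s,t\ge0$ we have $s\min(3,t)\le4\Psi(\max(s,t))\le4\Psi(s)+4\Psi(t)$. By convexity, $\langle\Psi(\nu*|f|)\rangle\le\langle\Psi(f)\rangle$. Hence $Z\le8m\langle\Psi(f)\rangle=8\kappa F$, proving (7).

### Step 2. The low frequencies of $f$

Write $f=f_0+f_1$, where $f_0$ is the de la Vallée Poussin mean of $f$. Its Fourier multiplier equals $1$ for $|k|\le M$, equals $0$ for $|k|\ge2M$, and is linear in between. So $f_0$ is a real trigonometric polynomial of degree less than $2M$. It is the convolution of $f$ with a kernel of $L^1$ norm at most $3$.

For $\zeta\in\mathbb C$ put
$$Y(\zeta)=\sum_{l\ge1}\delta^l|f_0^{(l)}(\zeta)|.$$
The series converges because $2M\delta=8\pi\kappa<1$. Taylor's formula gives
$$Y(\zeta)\le e^{|\zeta-\zeta'|/\delta}\,Y(\zeta'). \tag{8}$$

By M. Riesz's interpolation formula [Z, Ch. X, §3], differentiation of trigonometric polynomials of degree at most $2M$ is convolution with a measure of total variation $2M$. So on the real line, $Y$ is at most the convolution of $|f|$ with a positive measure of mass at most $3\sum_{l\ge1}(8\pi\kappa)^l\lesssim\kappa$. The convexity and scaling properties of $\Psi$ give
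$$\frac1\delta\int_0^{2\pi}\Psi(Y/\kappa)\,d\theta\lesssim F. \tag{9}$$

Put $\ell(x)=-\log\cos x$ and $L=\ell(\delta)$. For complex $v$, define the average along a segment
$$A_v u(\zeta)=\frac12\int_{-1}^1u(\zeta+tv)\,dt .$$
The operator $A_v$ multiplies $e^{ik\zeta}$ by $\operatorname{sinc}(kv)$, where $\operatorname{sinc}x=\sin x/x$. Define a trigonometric polynomial $h$ by
$$\hat h(k)=\chi(k\delta)\hat f_0(k),\qquad\chi(x)=\frac{\operatorname{sinc}(ixL/\delta)}{\operatorname{sinc}x}-1 .$$
Then $h$ is real on $\mathbb R$, has mean zero, and satisfies
$$A_\delta h=A_{iL}f_0-A_\delta f_0. \tag{10}$$
This function will cancel the first-order error in Step 5.

Since $L\le\delta$, the function $\chi$ is holomorphic on $|x|\le1$ and bounded there by an absolute constant. Also $\chi(0)=0$. Its Taylor coefficients $\chi_l$ are therefore $O(1)$, and $h=\sum_{l\ge1}\chi_l(-i\delta)^lf_0^{(l)}$. Hence
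$$|h|+\delta|f_0'|\lesssim Y\quad\text{on }\mathbb C. \tag{11}$$

### Step 3. Classifying the sides

Put $d=\delta/\sqrt\kappa$ and $Y_j=Y(\psi_j)$. Call $j$ *balanced* if $a_j,b_j\in[\frac12,2]$, and *unbalanced* otherwise. A balanced $j$ is *good* if $Y_j\le1$ and $|e^{i\psi_j}-w|\ge d$ for every zero $w$. The remaining balanced indices are *exceptional*.

For unbalanced $j$, the number $e_j$ is comparable to $1+a_j+b_j$. For balanced $j$, it is comparable to $(a_j-1)^2+(b_j-1)^2$.

Balanced intervals have lengths between $\delta$ and $4\delta$. So (8) and (9) give
$$\sum_{\text{balanced}}\Psi(Y_j)\le\kappa\sum_{\text{balanced}}\Psi(Y_j/\kappa)\lesssim\kappa F. \tag{12}$$
Their midpoints are $\delta$-separated. So for every $w$ and every $x\ge\delta$,
$$\#\{j\text{ balanced}:|e^{i\psi_j}-w|\le x\}\lesssim x/\delta. \tag{13}$$

A zero within distance $d$ of $\mathbb T$ satisfies $|w|^M\ge1-Md=1-4\pi\sqrt\kappa\ge\frac12$. There are thus at most $2Z$ such zeros. By (7), (12) and (13),
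$$\#\{\text{exceptional }j\}\lesssim Zd/\delta+\kappa F\lesssim\sqrt\kappa\,F. \tag{14}$$

Next we bound $f_1$ near the good intervals. Summing its Fourier series gives the meromorphic continuation
$$f_1(\zeta)=\frac1m\sum_w\big(R(\bar we^{i\zeta})+R(we^{-i\zeta})\big),\qquad R(t)=\frac{t^{M+1}(1-t^M)}{M(1-t)^2}.$$
For $|t|\le e^{1/M}$ we have $|1-t^M|\le eM|1-t|$. Differentiating $R$ then gives
$$|tR'(t)|\lesssim\frac{|t|^M}{|1-t|^2}.$$

Let $j$ be good, and let $U_j$ be the disk $|\zeta-\psi_j|\le3\delta$. For $\zeta\in U_j$, both $t=\bar we^{i\zeta}$ and $t=we^{-i\zeta}$ satisfy
$$|t|\le|w|e^{1/M},\qquad|1-t|\ge\tfrac12|e^{i\psi_j}-w|.$$
In particular, $B(e^{i\zeta})$ has no zeros or poles in $U_j$, the function $f$ is holomorphic there, and
$$r_j:=\delta\max_{U_j}|f_1'|\lesssim\frac1m\sum_w\frac{\delta\,|w|^M}{|e^{i\psi_j}-w|^2}.$$
Applying (13) with $x=2^kd$ for $k\ge1$ shows that $\sum_{\text{good}}\delta|e^{i\psi_j}-w|^{-2}\lesssim1/d$. Since $md=\pi\sqrt\kappa$, we get $\sum_{\text{good}}r_j\lesssim Z/\sqrt\kappa$. With (7) and (12), this yields
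$$\sum_{\text{good}}(Y_j^2+r_j)\lesssim\sqrt\kappa\,F. \tag{15}$$

### Step 4. The first inequality in (6)

Since $\Psi(f)\le|f|\le1+|B'|/m$, the interval $I_j$ contributes at most $a_j+b_j$ to $F$. This is $O(e_j)$ for unbalanced $j$ and $O(1)$ for exceptional $j$.

For good $j$, (8) and (11) show that on $I_j$ the function $f$ differs from its mean $b_j/a_j-1$ by $O(Y_j+r_j)$. So $I_j$ contributes $O(e_j+Y_j^2+r_j)$.

Summing and using (14) and (15) gives $F\lesssim E+\sqrt\kappa F$.

### Step 5. The second inequality in (6)

The function $q(x)=\log(\ell(x)/x^2)$ is even and analytic near $0$. Put $\eta=\delta q'(\delta)=O(\delta^2)$, and define
$$T_j=a_j+b_j-2+\eta(a_j-1)+\frac1{2\delta}\int_{I_j}h\,d\theta .$$
Since $\sum a_j=\sum b_j=N$ and $h$ has mean zero,
$$\sum_jT_j=0. \tag{16}$$

Let $\varepsilon_j=\frac\kappa\delta\int_{I_j}\Psi(Y/\kappa)\,d\theta$. By (9), $\sum\varepsilon_j\lesssim\kappa F$. By (11), $|h|\lesssim\kappa(1+\Psi(Y/\kappa))$. So for every $j$,
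$$T_j=a_j+b_j-2+O\big(\kappa(1+a_j)+\varepsilon_j\big). \tag{17}$$
We now bound $T_j$ from below in each class.

**Exceptional indices.** Here $a_j$, $b_j$ and $e_j$ are bounded, so (17) gives
$$T_j\ge e_j-C-C\varepsilon_j. \tag{18}$$

**Unbalanced indices.** We claim that $a_j+b_j\ge2.3$. To see this we may assume $a_j+b_j\le3$, so that $\alpha_j$ and $\beta_j$ are $O(\kappa)$. Lemma 2 with $\rho=\cos^m\delta=e^{-mL}$ gives
$$\tan(\alpha_j/2)\tan(\beta_j/2)\ge\tanh(mL/2).$$
Up to factors $1+O(\kappa^2)$, the two sides equal $a_jb_jm\delta^2/4$ and $m\delta^2/4$. Hence $a_jb_j\ge0.9$. The claim follows, because $x+0.9/x\ge2.3$ for positive $x\notin[\frac12,2]$.

Consequently $a_j+b_j-2\ge c(1+a_j+b_j)$, and (17) gives
$$T_j\ge ce_j-C\varepsilon_j. \tag{19}$$

**Good indices.** Drop the subscript from $a,b,\alpha,\psi$. Since $z_j\in\mathbb D$ lies on side $j$, we can write
$$z_j=e^{i(\psi+s+iy)},\qquad|s|<\alpha,\qquad y=\ell(\alpha)-\ell(s)>0 .$$
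The points $\psi+s\pm iy$ lie in $U_j$.

On $U_j$ write $B(e^{i\zeta})=e^{i\varphi(\zeta)}$, with $\varphi$ holomorphic. Then $\varphi$ is real on the real axis and $\varphi'=m(1+f)$. By reflection,
$$-\log|B(z_j)|=\frac{\varphi(\psi+s+iy)-\varphi(\psi+s-iy)}{2i}=my\big(1+A_{iy}f(\psi+s)\big).$$
Put $\Delta=A_{iy}f(\psi+s)-A_\alpha f(\psi)$. Since $1+A_\alpha f(\psi)=b/a$, the hypothesis on $z_j$ says that $L\le y(b/a+\Delta)$. Taking logarithms and using $\log(1+x)\le x$, we get
$$0\le\log(y/L)+\log(b/a)+(a/b)\Delta .$$
By Taylor's formula for $q$,
$$\begin{aligned}\log(y/L)&=2\log a+q(a\delta)-q(\delta)+\log\big(1-\ell(s)/\ell(\alpha)\big)\\&\le2\log a+\eta(a-1)+C\delta^2e_j-c(s/\delta)^2 .\end{aligned}$$
Therefore
$$\log(ab)+\eta(a-1)+(a/b)\Delta\ge c(s/\delta)^2-C\delta^2e_j. \tag{20}$$

We next compare $\Delta$ with the integral of $h$. By (8) and (11), $|h|+\delta|f_0'|\lesssim Y_j$ on $U_j$. The contribution of $f_1$ to $\Delta$ is $O(r_j)$. In the contribution of $f_0$, replace $(s,y,\alpha)$ by $(0,L,\delta)$. This moves each point of evaluation by $O(|s|+\delta|a-1|)$ inside $U_j$. So (10) gives
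$$\Delta=A_\delta h(\psi)+O\big((|a-1|+|s|/\delta)Y_j+r_j\big).$$
We also have
$$\frac1{2\delta}\int_{I_j}h\,d\theta=A_\delta h(\psi)+O(|a-1|Y_j),\qquad|A_\delta h(\psi)|\lesssim Y_j,\qquad\Big|\frac ab-1\Big|\lesssim\sqrt{e_j}.$$
Hence
$$\frac1{2\delta}\int_{I_j}h\,d\theta=\frac ab\Delta+O\big((\sqrt{e_j}+|s|/\delta)Y_j+r_j\big). \tag{21}$$

Finally, $a+b-2-\log(ab)\ge ce_j$ for $a,b\in[\frac12,2]$. Combining this with (20) and (21) gives
$$T_j\ge(c-C\delta^2)e_j+c(s/\delta)^2-C\big(\sqrt{e_j}+|s|/\delta\big)Y_j-Cr_j .$$
Absorbing the mixed terms by the arithmetic–geometric mean inequality, we obtain, with new constants,
$$T_j\ge ce_j-C(Y_j^2+r_j). \tag{22}$$

Now sum (18), (19) and (22). By (14), (15), (16) and the bound on $\sum\varepsilon_j$, we get $0\ge cE-C\sqrt\kappa F$. This proves (6), and with it Proposition 4. ∎

## 5. Proof of Theorem C

After a rotation we may assume that $\Theta(z)=\big(\frac{z-t}{1-tz}\big)^n$ with $0\le t<1$. Let
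$$H(\psi)=\max_{z\in W(S_\Theta)}\operatorname{Re}(e^{-i\psi}z)$$
be the support function. We show that $W(S_\Theta)$ contains the disk with diameter $[-H(\pi),H(0)]$, and then estimate the pseudohyperbolic radius of this disk.

### The support function

Given $\psi$ and $\alpha\in(0,\pi)$, put
$$\gamma=\frac12\int_{\psi-\alpha}^{\psi+\alpha}\frac{1-t^2}{|e^{i\theta}-t|^2}\,d\theta .$$
The argument of $z\Theta$ increases by $2\alpha+2n\gamma$ over this interval. So there is a unique $\alpha=\alpha(\psi)$ with $\alpha+n\gamma=\pi$. For this $\alpha$, the points $e^{i(\psi\pm\alpha)}$ are adjacent vertices of a polygon from Lemma 1. Hence
$$H(\psi)=\cos\alpha=-\cos n\gamma,\qquad0<\gamma<\pi/n .$$

The integrand above equals $2\frac d{d\theta}\arg(e^{i\theta}-t)-1$. Therefore
$$\gamma=\arg\big((1+t^2)\cos\alpha-2t\cos\psi+i(1-t^2)\sin\alpha\big).$$
Define $G$ on $(-1,1)$ by $G(-\cos n\gamma)=\sin n\gamma\cot\gamma$ for $0<\gamma<\pi/n$. Taking cotangents in the last formula gives
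$$2t\cos\psi=(1+t^2)H(\psi)-(1-t^2)G(H(\psi)). \tag{23}$$

### The disk lies in the numerical range

Differentiate $G$, use the identity $n\cot n\gamma=\sum_{k=0}^{n-1}\cot(\gamma+k\pi/n)$, and pair the indices $k$ and $n-k$. This gives
$$-nG'(-\cos n\gamma)=1+\cot\gamma\,(\cot\gamma-n\cot n\gamma)=1+\sum_{k=1}^{n-1}\frac{\cos^2\gamma}{\cos^2\gamma-\cos^2(k\pi/n)}.$$
The right side is positive and nondecreasing on $(0,\pi/n)$, and $-\cos n\gamma$ is increasing there. So $-G$ is increasing and convex.

The right side of (23) is thus a strictly increasing convex function of $H$. Its inverse is concave, so $H(\psi)$ is a concave function of $\cos\psi$. In particular,
$$H(\psi)\ge\frac{H(0)+H(\pi)}2+\frac{H(0)-H(\pi)}2\cos\psi .$$
The right side is the support function of the closed disk with diameter $[-H(\pi),H(0)]$. That disk therefore lies in $W(S_\Theta)$.

### Its radius

Let $r$ be the pseudohyperbolic radius of this disk. Computing the hyperbolic length of the diameter gives
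$$\frac{1-r}{1+r}=\tan\frac{\alpha(0)}2\,\tan\frac{\alpha(\pi)}2. \tag{24}$$

Along the segment $\alpha+n\gamma=\pi$, $0<\gamma<\pi/n$, put
$$p=\log\tan(\alpha/2),\qquad x=\log\tan(\gamma/2)-p .$$
As $\gamma$ increases, $x$ increases from $-\infty$ to $\infty$. It vanishes when $\alpha=\gamma=\delta$. Moreover,
$$\frac{dp}{dx}=-\Big(1+\frac{\sin n\gamma}{n\sin\gamma}\Big)^{-1}.$$
The function $\sin n\gamma/\sin\gamma=\sum_{k=0}^{n-1}\cos((n-1-2k)\gamma)$ is positive and decreasing on $(0,\pi/n)$. So $p$ is a concave function of $x$.

Evaluating the integral that defines $\gamma$ shows that $\psi=0$ and $\psi=\pi$ correspond to $x=x_0$ and $x=-x_0$, where $x_0=\log\frac{1+t}{1-t}$. By concavity, $p(x_0)+p(-x_0)\le2p(0)$. Thus (24) is at most $\tan^2(\delta/2)$, which means that $r\ge\cos\delta$. The example $\Theta=z^n$ shows that this radius is best possible.

### Inequality (3) in the unicritical cases

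For a Blaschke product of degree $m$, Jensen's formula shows that the mean of $\log|B|$ on $|z|=r$ is $\sum_w\log\max(|w|,r)\ge m\log r$. Composing with an automorphism, we see that $\max|B|\ge r^m$ on every closed pseudohyperbolic disk of radius $r$; this is [BG, Theorem 3.1]. So (3) holds when $\Theta$ is unicritical. When $B$ is unicritical, (3) follows from Theorem B(i) with $m=1$ by taking powers. ∎

Theorem C also answers [BG, Question 1] affirmatively, because $\cos^{n-1}\delta\ge1/2$. For $N=3$ this is an equality. For $N\ge4$, the monotonicity of $\ell(x)/x^2$ on $(0,\pi/2)$ gives $(N-2)\ell(\delta)\le8(N-2)N^{-2}\log2\le\log2$.
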